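\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asu}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\ts}{\widetilde\sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Laplacian Eigenmaps for Arbitrary Singularities]{Convergence of Laplacian Eigenmaps for Arbitrary Analytic Singularities and for General Measures}
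\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the normalized Laplacian of the $\ep$-neighborhood graph of a random sample converges spectrally on compact subanalytic sets, with no condition on their singularities. Parts of different dimensions are allowed, as are Ahlfors regular rectifiable sets with discrete spectrum, and we identify the limit. For a variant of the Gaussian weights, we prove spectral convergence for every Borel probability measure on $\R^d$, together with finite-sample eigenvalue bounds whose constants are absolute.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper, we study the spectral convergence of graph Laplacians without any assumption on curvature.
Laplacian Eigenmaps \cite{BN} embeds a sample by the low eigenvectors of a graph Laplacian, in the expectation that they approximate eigenfunctions on the set carrying the sample.
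For smooth closed submanifolds this is well understood \cite{BIK,TGHS,CT,TLV}.
Singular sets have been treated one class at a time.
Aino \cite{Ai} allows creases, even dense ones, provided that the intrinsic metric is a limit of metrics with controlled sectional curvature and injectivity radius.
Inagaki \cite{In} treats non-collapsed Ricci limit spaces, with error terms that vanish under additional conditions.
Bungert and Slep\v{c}ev \cite{BS} treat two smooth closed manifolds that intersect non-degenerately.
These results do not reach cusps, general polyhedra or general algebraic varieties, where volume doubling or the Poincar\'e inequality can fail.
We prove convergence on all such sets for the usual algorithm. After a change of the weights, we prove it for all probability measures.

The limits are described by the Sobolev space of a measure \cite{BBS,Zh}.
\begin{Def}
Let $\nu$ be a finite Borel measure on $\R^d$ and $F$ a closed $\nu$-null set.
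Let $\G(\nu,F)$ be the closure of $\{(\phi,\nabla\phi):\phi\in C_c^\infty(\R^d\setminus F)\}$ in $L^2(\nu)\times L^2(\nu;\R^d)$, and put
$$
\E_{\nu,F}(f):=\inf\left\{\int|w|^2\,d\nu:(f,w)\in\G(\nu,F)\right\}.
$$
We omit $F$ when it is empty.
\end{Def}
A finite infimum is attained by the unique $w$ orthogonal to $\{w':(0,w')\in\G(\nu,F)\}$.
The map $f\mapsto w$ is linear with closed graph, so $\E_{\nu,F}$ is a densely defined closed quadratic form.
Let $\Delta_\nu\geq0$ be the operator of $\E_\nu$ on $L^2(\nu)$.
For the volume measure of a smooth closed submanifold it is the Laplace--Beltrami operator.
In general, $\E_\nu$ is the Cheeger energy of $(\R^d,|\cdot|,\nu)$ \cite{LPR}, although we do not use this.

Throughout, $\mu$ is a Borel probability measure on $\R^d$, the points $x_1,x_2,\ldots$ are i.i.d.\ with law $\mu$, and
$$
v(r):=\inf_{x\in\supp\mu}\mu(B(x,r)).
$$
We write $f|_\X=(f(x_1),\ldots,f(x_n))$, and give $\R^n$ the inner product $\langle u,u'\rangle=\frac1n\sum_iu_iu_i'$ with norm $\|\cdot\|$.
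For a non-negative self-adjoint operator $H$, let $\lambda_k(H)\in[0,\infty]$ be the minimax value of its Rayleigh quotient over $(k+1)$-dimensional subspaces.
If $\lambda_l(H)<\lambda_{l+1}(H)$, then $\lambda_0(H),\ldots,\lambda_l(H)$ are eigenvalues.
\begin{Def}\label{DefConv}
Let $H_n$ be non-negative symmetric $n\times n$ matrices built from $x_1,\ldots,x_n$, and let $H$ act on $L^2(\mu)$.
We say that $H_n$ \emph{converges spectrally} to $H$ if the following hold.
\begin{itemize}
\item[(i)] Almost surely, $\lambda_k(H_n)\to\lambda_k(H)$ for every $k$.
\item[(ii)] Suppose that $k\leq l$, $\lambda_{k-1}(H)<\lambda_k(H)$ and $\lambda_l(H)<\lambda_{l+1}(H)$, where $\lambda_{-1}:=-\infty$.
Let $\Pi_n$ be the orthogonal projection onto the span of the eigenvectors of $H_n$ with indices $k,\ldots,l$.
Then, for each $f$ in the corresponding span for $H$, almost surely $\|f|_\X-\Pi_n(f|_\X)\|\to0$.
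\end{itemize}
\end{Def}

We begin with the $\ep$-neighborhood graph.
\begin{Asu}\label{Asu}
We have $\mu=\sum_{m\in I}\mu_m$, where $I\subset\{1,\ldots,d\}$ and $\mu_m=\rho_m\Ha^m|_{M_m}$.
Each $\rho_m$ is a Borel function bounded between positive constants.
Each $M_m\subset\R^d$ is compact and satisfies one of the following.
\begin{itemize}
\item[(S)] $M_m$ is subanalytic and has dimension $m$ at each of its points.
\item[(R)] $M_m$ is countably $m$-rectifiable, $C^{-1}r^m\leq\Ha^m(M_m\cap B(x,r))\leq Cr^m$ for $x\in M_m$ and $r\leq1$, and $\Delta_{\mu_m}$ has compact resolvent.
\end{itemize}
\end{Asu}
Nothing is assumed about how the sets $M_m$ meet.
Every compact set defined locally by analytic equations and inequalities is, up to isolated points, a union of sets of type (S).
Type (R) contains all finite unions of compact Lipschitz $m$-submanifolds (Remark \ref{RemR}), and so the sets considered in \cite{Ai} and \cite{BS} are covered.

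Let $\eta\colon[0,\infty)\to[0,\infty)$ be non-increasing, with $\eta(3/4)>0$ and $\eta=0$ on $(1,\infty)$. Define
$$
\K_{ij}=\eta\left(\frac{|x_i-x_j|}{\ep}\right),\quad \D_{ij}=\delta_{ij}\sum_l\K_{il},\quad\La=\D-\K,
$$
and put $\sigma_m=\int_{\R^m}\eta(|z|)z_1^2\,dz$ and $\ts_m=\int_{\R^m}\eta(|z|)\,dz$.
Put $M_{<m}=\bigcup_{j<m}M_j$ and $\E_m=\E_{\rho_m\mu_m,M_{<m}}$.
Let $\Delta^N$ be the operator on $L^2(\mu)=\bigoplus_mL^2(\mu_m)$ of the form
$$
(f_m)_{m\in I}\longmapsto\sum_{m\in I}\frac{\sigma_m}{\ts_m}\,\E_m\left(\frac{f_m}{\sqrt{\rho_m}}\right).
$$
If $I=\{m\}$, let $\Delta_\rho$ be the operator of $\E_m$ on $L^2(\mu)$.
Our first main result is the following.
\begin{Thm}\label{Main1}
Suppose that $\mu$ satisfies Assumption \ref{Asu}, and that $\ep=\ep_n$ satisfies
\begin{equation}\label{band}
\ep_n\to0,\qquad\frac{n\,v(\kappa\ep_n)}{\log n}\to\infty\quad\text{for every }\kappa>0.
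\end{equation}
\begin{itemize}
\item[(i)] $2\ep^{-2}\D^{-1/2}\La\D^{-1/2}$ converges spectrally to $\Delta^N$, which has compact resolvent.
\item[(ii)] If $I=\{m\}$ and $M_m$ is of type \textup{(R)}, then $2(\sigma_mn\ep^{m+2})^{-1}\La$ converges spectrally to $\Delta_\rho$.
\end{itemize}
\end{Thm}
For sets of type (R), condition (\ref{band}) reads $\ep\to0$ and $n\ep^{\max I}/\log n\to\infty$, so $\ep$ only has to stay above the connectivity scale.
In general $v(r)\geq cr^b$ for some $b$ and all $r\leq1$ (Remark \ref{Remv}), so a polynomially small $\ep$ is always admissible.
The normalization in (i) matters: assertion (ii) is false for a planar cusp.

The limit puts a Dirichlet condition on $M_m$ along $M_{m-1}$.
For example, let $\mu$ be a mixture of the uniform measures on $S^2$ and on its equator.
Up to the factors $\sigma_m/\ts_m$, the limit spectrum then consists of the spectrum of the circle and the Dirichlet spectra of the two hemispheres.

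The main difficulty is to exclude eigenvectors that concentrate at a singularity.
The graph weights a region of size $\ep$ by the square of its mass, so a Sobolev inequality on $M_m$ does not directly apply where $M_m$ is thinner than $\ep$.
We describe this thinness by $m$ subanalytic functions, and prove a Hardy inequality that is uniform in the resulting $\ep$-dependent weights.
The rest is a compactness argument, and we do not obtain a rate in Theorem \ref{Main1}.

We turn to general measures. The limit above involves the square of a density, which has no meaning in general, so we change the weights.
Let $G_t$ be the centered Gaussian density on $\R^d$ with covariance $t^2\mathrm{Id}$, and $|B_\ep|$ the volume of a ball of radius $\ep$. For $\tau\geq0$, define
$$
\Pa_{ij}=\int_{\R^d}\frac{G_\ep(z-x_i)G_\ep(z-x_j)}{\tau/|B_\ep|+\sum_lG_\ep(z-x_l)}\,dz,\qquad\La^G=\ep^{-2}(\mathrm{Id}-\Pa).
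$$
For $\tau=0$, $\Pa_{ij}$ is the usual Gaussian transition probability to $x_j$, averaged over a Gaussian displacement of the starting point $x_i$.
This matrix is symmetric and stochastic, and it depends only on the mutual distances of the points.
The parameter $\tau$ adds a background of $\tau$ points per $\ep$-ball, which suppresses outliers.
\begin{Thm}\label{Main2}
Let $\mu$ be any Borel probability measure on $\R^d$. If
$$
\ep_n\to0,\qquad\frac{n\,v(\ep_n)+\tau_n}{\log n}\to\infty,\qquad\frac{\tau_n}{n\ep_n^{d+2}}\to0,
$$
then $\La^G$ converges spectrally to $\Delta_\mu$.
In particular, the choice $\ep_n=n^{-1/(d+3)}$, $\tau_n=(\log n)^2$ works for every $\mu$.
\end{Thm}
If the support is compact one can take $\tau=0$, and then $d$ disappears from the hypotheses.
Theorem \ref{Main2} has the following quantitative counterpart.
\begin{Thm}\label{Main3}
There is an absolute constant $C$ with the following property.
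Let $\mu$ be any Borel probability measure on $\R^d$, and let $n\geq2$, $\gamma\geq1$, $\ep>0$ and $\tau\geq0$ satisfy
$$
\delta:=\left(\frac{\gamma\log n}{n\,v(\ep)+\tau}\right)^{1/2}\leq C^{-1}.
$$
With probability at least $1-n^{-\gamma}$, the following hold for all $k\leq n-1$.
\begin{itemize}
\item[(i)] $\lambda_k(\La^G)\geq(1-C\delta)\left(\lambda_k(\Delta_\mu)^{-1}+\ep^2\right)^{-1}$.
\item[(ii)] If $\tau=0$ and $\lambda_k':=\lambda_k(\Delta_{\mu*G_{2\ep}})\leq1/(8\ep^2)$, then $\lambda_k(\La^G)\leq(1+C\delta+C\ep^2\lambda_k')\lambda_k'$.
\end{itemize}
\end{Thm}
Thus the geometry of $\mu$ enters the error only through $v(\ep)$ and through the effect of blurring $\mu$ at scale $\ep$. Remark \ref{RemRate} gives examples.
The closest estimate is that of Divol \cite{Di}, who obtains a relative sampling error $(nv(\ep))^{-1/2}$ for other weights.
He compares with the nonlocal operator at the same scale, under coarse doubling and Poincar\'e inequalities and a gap condition.

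For $\tau=0$, $\Pa$ is a bi-stochastic kernel of the type introduced in \cite{CH}, and it is the proximal sampler \cite{LST} of the empirical measure.
The analogue of (i) for $k=1$, with no sampling, is the spectral gap estimate of \cite{CCSW}.
The parameter $\tau$ acts like the ridge term in the kernel estimator of the Poincar\'e constant in \cite{PV}.

Section 2 collects notation and the results that we quote.

Section 3 contains the proofs.
Subsection 3.1 rules out concentration at singularities.
Subsections 3.2 and 3.3 compare the discrete and continuous energies, and subsection 3.4 proves Theorem \ref{Main1}.
Subsection 3.5, which does not depend on them, proves Theorems \ref{Main2} and \ref{Main3}.

Appendix \ref{AppLin} contains the criterion for spectral convergence used in both cases.

Appendix \ref{AppCusp} contains the example of the cusp.

\section{Preliminaries}
\subsection{Notation and Sobolev Spaces}
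The constants $c,C>0$ never depend on $n$ or $\ep$. They may depend on $\mu$, $\eta$ and other fixed objects, except in subsections 2.4 and 3.5, where they are absolute.
We write $a\approx b$ if $ca\leq b\leq Ca$, and $S_r$ for the open $r$-neighborhood of a set $S$.
The empirical measure is $\widehat\mu=\frac1n\sum_i\delta_{x_i}$.

The space $\G(\nu,F)$ is weakly closed.
By cutoff and mollification, it contains $(\phi,\nabla\phi)$ whenever $\phi$ is a bounded $C^1$ function with bounded gradient that vanishes near $F$.
If $\supp\nu$ is compact, $\phi$ only needs to be defined near $\supp\nu$.
If $(f,w)\in\G(\nu,F)$, then $\G(\nu,F)$ also contains $(\chi f,\chi w+f\nabla\chi)$ for $\chi\in C_c^\infty(\R^d)$, and $(t(f),t'(f)w)$ for smooth $t$ with $t(0)=0$ and $t'$ bounded.
Both rules follow by passing to the limit from smooth functions.
\begin{Lem}\label{Remove}
Let $\supp\nu$ and $S$ be compact, with $\nu(S_r)\leq Cr^2$ for $r\leq1$.
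Suppose that $f,w$ are in $L^2(\nu)$ and that $(\chi f,\chi w+f\nabla\chi)\in\G(\nu,F)$ for all $\chi\in C_c^\infty(\R^d\setminus S)$.
Then $(f,w)\in\G(\nu,F)$.
\end{Lem}
\begin{proof}
Put $t(s)=L\tanh(s/L)$. Use the hypothesis for a cutoff equal to $1$ near $\supp\chi$, compose with $t$, and multiply by $\chi$. This gives
$$
\big(\chi t(f),\ \chi t'(f)w+t(f)\nabla\chi\big)\in\G(\nu,F).
$$
Take $\chi=\chi_r$ with $0\leq\chi_r\leq1$, $|\nabla\chi_r|\leq C/r$ and $\chi_r=1$ near $\supp\nu\setminus S_r$.
Then $\nabla\chi_r$ is bounded in $L^2(\nu)$ and vanishes $\nu$-a.e.\ outside $S_r$, so it tends weakly to $0$.
Let $r\to0$, and then $L\to\infty$.
\end{proof}

\subsection{Basic Elements of Subanalytic Geometry}
Subanalytic means globally subanalytic, which makes no difference for compact sets. We refer to \cite{BM,V3} for the elementary properties, and use the following results.
\begin{Thm}\label{Sub}
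\begin{itemize}
\item[(a)] \textup{\cite{Ku}} A bounded subanalytic set of dimension $m$ is a finite disjoint union of pieces, each of which is, in suitable orthonormal coordinates, the graph of a Lipschitz subanalytic map on an open subset of some $\R^j$, $j\leq m$.
\item[(b)] \textup{\cite{Par}} A compact subanalytic set has a finite subanalytic stratification by analytic manifolds such that, near each point of a $j$-dimensional stratum, the set is bi-Lipschitz to the product of $(-1,1)^j$ and a subanalytic normal slice.
\item[(c)] \textup{\cite{V1}, \cite[Section 2]{V2}} A non-negative subanalytic function on $\R^m$ is, on each piece of a finite subanalytic partition, comparable to a product of rational powers of distances to subanalytic sets.
\item[(d)] \textup{\cite{V1,V3}} A subanalytic subset of $\R^m$ with empty interior is mapped by some subanalytic bi-Lipschitz homeomorphism of $\R^m$ into the union of the graphs of finitely many Lipschitz subanalytic functions $\xi_1\leq\cdots\leq\xi_q$ on $\R^{m-1}$.
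\item[(e)] \textup{\cite{BM}} A compact subanalytic set of dimension $m$ is the image of a compact real analytic $m$-manifold under an analytic map.
\item[(f)] \textup{\cite{Hi}} Given a nonzero analytic germ at a point of $\R^m$, there is a proper analytic map from an $m$-manifold onto a neighborhood of the point, invertible outside null sets, with the following property. In suitable coordinates near each point, the pulled-back function and the Jacobian determinant are monomials times non-vanishing functions.
\end{itemize}
\end{Thm}

\subsection{Consequences of Our Assumptions}
\begin{Rem}\label{RemR}
A finite union $M$ of images of bi-Lipschitz maps $\iota\colon[0,1]^m\to\R^d$ is of type (R).
Indeed, the $W^{1,2}$ norm of $\phi\circ\iota$ is bounded by a constant times the $L^2(\Ha^m|_M)$ norm of $(\phi,\nabla\phi)$, and the Rellich theorem applies on each cube.
\end{Rem}
\begin{Lem}\label{Struct}
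Under Assumption \ref{Asu}, the following hold for $m\in I$ and $r\leq1$.
\begin{itemize}
\item[(i)] $M_m$ is countably $m$-rectifiable and is covered by $Cr^{-m}$ balls of radius $r$. Moreover, $\mu_m(B(x,r))\leq Cr^m$ for all $x\in\R^d$.
\item[(ii)] There is a compact set $\Sigma_m\subset M_m$, independent of $r$ and covered by $Cr^{2-m}$ balls of radius $r$, such that $\mu_m(B(x,r))\geq c_Ar^m$ for $x$ in any compact set $A\subset M_m\setminus\Sigma_m$.
It is empty for type \textup{(R)}, and subanalytic of dimension at most $m-2$ for type \textup{(S)}.
\end{itemize}
\end{Lem}
\begin{proof}
Only type (S) needs an argument. Theorem \ref{Sub} (a) gives (i).
Let $\Sigma_m$ be the union of the strata of dimension at most $m-2$ in (b). Its covering bound follows from (a).
Near any other point, $M_m$ is bi-Lipschitz to $(-1,1)^{m-1}\times Y$, where $Y$ is a non-empty finite union of arcs issuing from one point.
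A small ball of radius $r$ in $Y$ contains an arc of diameter at least $r/2$, and the lower bound follows.
\end{proof}
By rectifiability \cite[Theorem 11.6]{Si}, for $\mu_m$-a.e.\ $x$ there is an $m$-plane $T_x$ such that
\begin{equation}\label{blow}
\lim_{\ep\to0}\ep^{-m}\int h\left(\frac{y-x}{\ep}\right)d\mu_m(y)=\rho_m(x)\int_{T_x}h\,d\Ha^m\quad\text{for all }h\in C_c(\R^d).
\end{equation}

\subsection{Bernstein Inequality and the Map to Random Points}
If $\Phi$ is a Borel map into the unit ball of a separable Hilbert space, then
\begin{equation}\label{Ber}
\left|\int\Phi\,d(\widehat\mu-\mu)\right|\leq C\left(\frac tn\int|\Phi|^2\,d\mu\right)^{1/2}+\frac{Ct}{n}
\end{equation}
with probability at least $1-2e^{-t}$ \cite{Pi}.

Take a maximal family of points $c_a\in\supp\mu$ at mutual distances at least $2r$, and split $\supp\mu$ into their Voronoi cells $V_a$.
We call this an \emph{$r$-partition}.
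The balls $B(c_a,r)$ are disjoint, $V_a\subset B(c_a,2r)$, and $\mu(V_a)\geq v(r)$.
\begin{Lem}\label{Cells}
Let $\{V_a\}$ be an $r$-partition, and let $\Phi_a$ be Borel maps from $V_a$ into the unit ball of a separable Hilbert space.
Let $n\geq2$, $\gamma\geq1$, $\tau\geq0$ and $\delta=(\gamma\log n/(nv(r)+\tau))^{1/2}\leq1$.
With probability at least $1-n^{-\gamma}$,
$$
\left|\int_{V_a}\Phi_a\,d(\widehat\mu-\mu)\right|\leq C\delta\left(\mu(V_a)+\frac\tau n\right)\quad\text{for all }a.
$$
\end{Lem}
\begin{proof}
Put $t=(\gamma+4)\log n$, so that $t/n\leq5\delta^2(\mu(V_a)+\tau/n)$.
Apply (\ref{Ber}) to $\1_{V_a}\Phi_a$ for each cell of mass at least $1/n$.
Group the other cells into at most $n+1$ sets of mass at most $2/n$, and apply (\ref{Ber}) to their indicators.
Each of these other cells then has $\widehat\mu(V_a)+\mu(V_a)\leq Ct/n$, which suffices.
The probability of failure is at most $2(2n+1)e^{-t}\leq n^{-\gamma}$.
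\end{proof}
The next construction is that of \cite{CT} and \cite[Appendix C]{Ai}.
\begin{Cor}\label{Trans}
Under the hypotheses of Theorem \ref{Main1}, almost surely there are Borel maps $T=T_n\colon\supp\mu\to\{1,\ldots,n\}$ with
$$
\sup_x|x-x_{T(x)}|=o(\ep),\qquad\max_i\left|n\mu(T^{-1}(i))-1\right|\to0.
$$
\end{Cor}
\begin{proof}
By (\ref{band}), there are $r_n=o(\ep_n)$ with $nv(r_n)/\log n\to\infty$.
For an $r_n$-partition, Lemma \ref{Cells} with $\gamma=2$, $\tau=0$ and the Borel--Cantelli lemma give $\widehat\mu(V_a)/\mu(V_a)\to1$ uniformly in $a$.
As $\mu$ has no atoms, we can split $V_a$ into $n\widehat\mu(V_a)$ parts of equal mass and assign one part to each sample point in $V_a$.
\end{proof}

\section{Proofs of Main Results}
In subsections 3.1--3.4, we work under the hypotheses of Theorem \ref{Main1}, on the event of Corollary \ref{Trans}, and with $n$ large.
The symmetric kernel $K(x,y):=\K_{T(x)T(y)}$ satisfies
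\begin{equation}\label{Kb}
c\1_{\{|x-y|\leq\ep/2\}}\leq K(x,y)\leq C\1_{\{|x-y|\leq2\ep\}}.
\end{equation}
Since $\eta$ is monotone, we can squeeze $K$ between continuous radial kernels. Thus (\ref{blow}) gives, for $\mu_m$-a.e.\ $x$ and all continuous $h$,
\begin{equation}\label{Kblow}
\ep^{-m}\int K(x,y)h\left(\frac{y-x}{\ep}\right)d\mu_m(y)\to\rho_m(x)\int_{T_x}\eta(|z|)h(z)\,d\Ha^m(z).
\end{equation}
For $U\in L^2(\mu)$ and $i,j\in I$, put
\begin{align*}
\sM_{ij}(U)&=\iint K(x,y)U(x)^2\,d\mu_i(x)\,d\mu_j(y),\\
\sE_{ij}(U)&=\ep^{-2}\iint K(x,y)(U(x)-U(y))^2\,d\mu_i(x)\,d\mu_j(y),
\end{align*}
and let $\sM$ and $\sE$ be their sums over $i,j$.
Put $H_n=2\ep^{-2}\D^{-1/2}\La\D^{-1/2}$, and $\bar u=(\D/n)^{1/2}u$ for $u\in\R^n$. Uniformly in $u$, we have
\begin{equation}\label{forms}
\begin{gathered}
\|u\|^2=(1+o(1))\int(u\circ T)^2\,d\mu,\qquad\|\bar u\|^2=(1+o(1))\sM(u\circ T),\\
\langle\bar u,H_n\bar u\rangle=\frac{2}{n\ep^2}\langle u,\La u\rangle=(1+o(1))\sE(u\circ T).
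\end{gathered}
\end{equation}

\subsection{Non-concentration at Singularities}
Given functions $\ell_1,\ldots,\ell_m$ with values in $(0,1]$, we write
$$
W_h=\prod_{i=1}^m\min\{h,\ell_i\}\qquad(0<h\leq1).
$$
In the next lemma, the numbers $\ell_i(x)$ are the side lengths of a curved box through $x$ on which given functions are essentially constant.
The initial reduction in the proof follows \cite[Section 2.2]{V2}.
\begin{Lem}\label{Box}
Let $\mathcal F$ be a finite family of non-negative subanalytic functions on $\R^m$.
There are subanalytic functions $\ell_1,\ldots,\ell_m\colon\R^m\to(0,1]$ and $C\geq1$ with the following properties.
\begin{itemize}
\item[(i)] For a.e.\ $x$ and all $h\in(0,1]$, the set
$$
S(x,h)=\{y\in B(x,h):C^{-1}g(x)\leq g(y)\leq Cg(x)\text{ for all }g\in\mathcal F\}
$$
has Lebesgue measure at least $W_h(x)/C$.
\item[(ii)] For each $\alpha>0$, we have $\int_{B(z,h)}(\ell_1\cdots\ell_m)^\alpha W_h^{-1}\,dx\leq C_\alpha$ for all $z\in\R^m$ and $h\in(0,1]$.
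\end{itemize}
\end{Lem}
\begin{proof}
We use induction on $m$. The case $m=0$, with the counting measure, is trivial.
Note that $W_{ch}\geq c^mW_h$ for $c\leq1$.
Hence it is enough to prove (i) with $B(x,Ch)$ in place of $B(x,h)$, and the assertion is invariant under subanalytic bi-Lipschitz homeomorphisms.

For a closed proper subset $Y$, we have $\dist(\cdot,Y)=\1_{\R^m\setminus Y}\dist(\cdot,\partial Y)$.
So, by Theorem \ref{Sub} (c), we may assume that $\mathcal F$ consists of indicators $\1_A$ and of distances to non-empty sets $Y$ with empty interior.
By (d), we may assume that all the sets $\partial A$ and $Y$ lie in the graphs of $\xi_1\leq\cdots\leq\xi_q$, with $q\geq1$.
Write $x=(x',t)$, put $\xi_0=-\infty$ and $\xi_{q+1}=\infty$, and define
\begin{align*}
Y^j&=\{x':(x',\xi_j(x'))\in Y\}&&(1\leq j\leq q),\\
A^j&=\{x':\{x'\}\times(\xi_j(x'),\xi_{j+1}(x'))\subset A\}&&(0\leq j\leq q).
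\end{align*}
Since the $\xi_j$ are Lipschitz,
\begin{equation}\label{distY}
\dist(x,Y)\approx\min_{j:\,Y^j\neq\emptyset}\left(|t-\xi_j(x')|+\dist(x',Y^j)\right).
\end{equation}
Apply the induction hypothesis to the functions $\1_{A^j}$, $\dist(\cdot,Y^j)$ with $Y^j\neq\emptyset$, and $|\xi_i-\xi_j|$ with $1\leq i,j\leq q$.
It gives functions $\ell_1,\ldots,\ell_{m-1}$ of $x'$, sets $S'(x',h)$ and a constant $C'$.
Put $\ell_m(x)=\min\{1,\min_j|t-\xi_j(x')|\}$ off the graphs, and $\ell_m=1$ on them.
On any interval of length $2h$,
$$
\int\frac{\ell_m^\alpha}{\min\{h,\ell_m\}}\,dt\leq\int\left(\frac1h+\ell_m^{\alpha-1}\right)dt\leq4+\frac{2q}{\alpha}.
$$
So (ii) follows from the Fubini theorem.

To prove (i), let $\xi_j(x')<t<\xi_{j+1}(x')$ and put $b=\xi_{j+1}-\xi_j\leq\infty$.
By symmetry we may assume that $s:=t-\xi_j(x')\leq\xi_{j+1}(x')-t$. Then $j\geq1$ and $b(x')\geq2s$.
Fix $c\leq1$ so small that each $\xi_i$ varies by at most $h/4$ over distances $ch$.
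Consider the points $y=(y',\xi_j(y')+s')$ with $y'\in S'(x',ch)$ and
$$
s'\in[s-h/2,\,s]\ \text{ if }s\geq h,\qquad s'\in[s/(2C'),\,s/C']\ \text{ if }s<h.
$$
They lie in $B(x,Ch)$ and fill a set of measure at least $W_h(x)/C$.

We have $b(y')\geq3s/2$ in the first case and $b(y')\geq2s/C'$ in the second.
In both cases, $s'\approx s$ and $0<s'\leq\frac23b(y')$.
Thus $y$ lies between the same two graphs as $x$.
The open vertical segments through $x$ and $y$ between these graphs miss $\partial A$, so
$$
\1_A(y)=\1_{A^j}(y')=\1_{A^j}(x')=\1_A(x).
$$
For $1\leq i\leq j$, we have
$$
y_m-\xi_i(y')=s'+(\xi_j-\xi_i)(y')\approx s+(\xi_j-\xi_i)(x')=t-\xi_i(x').
$$
For $j<i\leq q$, we have
$$
\xi_i(y')-y_m\approx(\xi_i-\xi_j)(y')\approx(\xi_i-\xi_j)(x')\approx\xi_i(x')-t.
$$
Now (\ref{distY}) gives $\dist(y,Y)\approx\dist(x,Y)$, and (i) follows.
\end{proof}

For the rest of this subsection, let $M=M_m$ be of type (S), and put $\nu=\mu_m$.
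Apply Lemma \ref{Box} to the indicator of the domain of each $m$-dimensional graph in Theorem \ref{Sub} (a).
Carry the resulting functions to these graphs, and put $\ell_i=1$ on the other pieces.
We obtain subanalytic functions $\ell_i\colon M\to(0,1]$ such that, for $\nu$-a.e.\ $x$, all $z\in\R^d$ and all $h\leq1$,
\begin{equation}\label{thick}
W_h(x)\leq C\nu(B(x,h)),\qquad\int_{B(z,h)}\frac{(\ell_1\cdots\ell_m)^\alpha}{W_h}\,d\nu\leq C_\alpha.
\end{equation}
Let $Z\supset\Sigma_m$ be the union of the strata of $M$ of dimension less than $m$. Put $\ell_0=\min\{1,\dist(\cdot,Z)\}$ and $\omega=\ell_0\ell_1\cdots\ell_m$.
\begin{Lem}\label{Hardy}
There are $\alpha\in(0,1]$ and $C>0$ such that
$$
\int f^2\omega^{-\alpha}W\,d\nu\leq C\int(f^2+|\nabla f|^2)W\,d\nu
$$
for all $f\in C^1(\R^d)$, and for $W=1$ or $W=W_h$ with any $h\in(0,1]$.
\end{Lem}
\begin{proof}
The closure of the graph of $(\ell_0,\ldots,\ell_m)$ is compact and subanalytic, and differs from the graph by a set of dimension less than $m$.
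By Theorem \ref{Sub} (e), it is the image of an analytic map $(\Phi,g_0,\ldots,g_m)$ on a compact $m$-manifold.
Discard the components on which the Jacobian $J\Phi$ vanishes identically. Their images under $\Phi$ are $\nu$-null.
On the other components, the area formula shows that preimages of $\nu$-null sets are null. So $g_i=\ell_i\circ\Phi>0$ a.e.

Apply (f) in charts to $(J\Phi)^2g_0\cdots g_m$, cover by finitely many coordinate cubes, and split these into orthants.
We get finitely many analytic maps $\Phi\colon[0,1]^m\to M$ whose images cover almost all of $M$, and for which $J\Phi$ and each $\ell_i\circ\Phi$ are a.e.\ comparable to monomials.
Almost all fibers of these maps are finite, and the finite fibers of a subanalytic map have bounded cardinality.
Hence $\int g\,d\nu\approx\sum_\Phi\int(g\circ\Phi)J\Phi\,dt$ for Borel functions $g\geq0$.

Fix $\Phi$ and put $\phi=f\circ\Phi$, so that $|\nabla\phi|\leq C|\nabla f|\circ\Phi$.
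The weight $(W\circ\Phi)J\Phi$ is comparable, uniformly in $h$, to a function $P$ that is non-decreasing in each variable.
For small $\alpha$, we have $(\omega\circ\Phi)^{-\alpha}\leq C\sum_jt_j^{-1/2}$.
Freeze all variables but $t_j$. For $t_j\leq1/2$, the one-dimensional Sobolev inequality and the monotonicity of $P$ give
$$
\phi(t_j)^2P(t_j)\leq CP(t_j)\int_{t_j}^1\left(\phi^2+(\partial_j\phi)^2\right)\leq C\int_0^1\left(\phi^2+(\partial_j\phi)^2\right)P.
$$
Multiply by $t_j^{-1/2}$ and integrate. Since $t_j^{-1/2}$ is bounded for $t_j\geq1/2$, we get $\int\phi^2t_j^{-1/2}P\leq C\int(\phi^2+|\nabla\phi|^2)P$ on the cube.
Summing over $j$ and $\Phi$ proves the lemma.
\end{proof}
\begin{Rem}\label{Remv}
The images of the maps $\Phi$ are compact, so they cover $M=\supp\nu$. Integrating $J\Phi$ over a ball of radius $cr$ gives $\nu(B(x,r))\geq cr^b$ for some $b$, all $x\in M$ and all $r\leq1$.
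\end{Rem}
\begin{Cor}\label{Cpt}
$\Delta_{\mu_m}$ has compact resolvent for every $m\in I$, and so does $\Delta^N$.
\end{Cor}
\begin{proof}
For type (R), the first assertion is assumed. For type (S), Lemma \ref{Hardy} with $W=1$ gives $\int_{Z_r}f^2\,d\nu\leq Cr^\alpha\int(f^2+|w|^2)\,d\nu$ for $(f,w)\in\G(\nu)$.
Combine this with the Rellich theorem on compact parts of the manifold $M\setminus Z$.
The second assertion follows from $\E_m\geq c\,\E_{\mu_m}$.
\end{proof}
We can now prove the estimate that this subsection is aiming at.
\begin{Prop}\label{NoConc}
For all $U\in L^2(\nu)$ and $r>0$,
$$
\int_{Z_r}\int K(x,y)U(x)^2\,d\nu(y)\,d\nu(x)\leq C(r+\ep)^\alpha\big(\sM_{mm}(U)+\sE_{mm}(U)\big).
$$
\end{Prop}
\begin{proof}
Put $\mathsf I=\sM_{mm}(U)+\sE_{mm}(U)$.
Tile $\R^d$ by half-open cubes $Q$ of side $h=\ep/(14\sqrt d)$, and let $aQ$ denote the concentric dilate.
Let $U_A$ be the $\nu$-mean of $U$ on $A$, or $0$ if $\nu(A)=0$. Put
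$$
D_Q=\iint_{7Q\times7Q}(U(x)-U(y))^2\,d\nu\,d\nu.
$$
By (\ref{Kb}), we have $\sum_QD_Q\leq C\ep^2\mathsf I$ and $\sum_Q\nu(3Q)\int_QU^2\,d\nu\leq C\mathsf I$.

Take a smooth partition of unity $\chi_Q$, with $\chi_Q$ supported in the interior of $3Q$ and $|\nabla\chi_Q|\leq C/h$. Put $f=\sum_Q\chi_QU_{5Q}$.
Only cubes $Q'\subset3Q$ contribute to $f$ on $Q$, and they satisfy $3Q\subset5Q'\subset7Q$.
The Jensen inequality gives $\nu(Q)\nu(5Q')(U_Q-U_{5Q'})^2\leq D_Q$. Hence, if $\nu(Q)>0$,
\begin{equation}\label{fQ}
|f-U_Q|^2+h^2|\nabla f|^2\leq\frac{CD_Q}{\nu(Q)\nu(3Q)}\quad\text{on }Q.
\end{equation}
By (\ref{thick}), $W_h\leq C\nu(3Q)$ a.e.\ on $Q$. Summing over $Q$ and using Lemma \ref{Hardy}, we get
\begin{equation}\label{fW}
\int f^2\omega^{-\alpha}W_h\,d\nu\leq C\int(f^2+|\nabla f|^2)W_h\,d\nu\leq C\mathsf I.
\end{equation}
By (\ref{fQ}), we also have
$$
\nu(Q)\int_QU^2\,d\nu\leq\nu(Q)^2U_Q^2+D_Q\leq2\left(\int_Q|f|\,d\nu\right)^2+CD_Q.
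$$
If $Q\subset Z_{r+3\ep}$, the Cauchy--Schwarz inequality and (\ref{thick}) give
$$
\left(\int_Q|f|\,d\nu\right)^2\leq\int_Q\frac{\omega^\alpha}{W_h}\,d\nu\int_Q\frac{f^2W_h}{\omega^\alpha}\,d\nu\leq C(r+\ep)^\alpha\int_Q\frac{f^2W_h}{\omega^\alpha}\,d\nu.
$$
Together with (\ref{fW}), this yields
\begin{equation}\label{diag}
\sum_{Q\subset Z_{r+3\ep}}\nu(Q)\int_QU^2\,d\nu\leq C(r+\ep)^\alpha\mathsf I.
\end{equation}

Finally, split the integral in the statement over products $Q\times Q'$.
If a product contributes, both cubes lie in $Z_{r+3\ep}$. Each cube occurs in at most $C$ such products.
If $\nu(Q')\leq\nu(Q)$, the contribution is at most $C\nu(Q)\int_QU^2\,d\nu$.
Otherwise we use $U(x)^2\leq2U(y)^2+2(U(x)-U(y))^2$ to bound it by
$$
C\nu(Q')\int_{Q'}U^2\,d\nu+2\iint_{Q\times Q'}K(x,y)(U(x)-U(y))^2\,d\nu\,d\nu.
$$
The last terms sum to at most $2\ep^2\mathsf I$, so (\ref{diag}) finishes the proof.
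\end{proof}

\subsection{From Continuous to Discrete}
\begin{Lem}\label{CtD}
Let $\phi_m\in C_c^\infty(\R^d\setminus M_{<m})$ for $m\in I$, and put $u=\sum_m\ep^{-m/2}\phi_m|_\X$.
Then $\bar u\circ T\to(\ts_m\rho_m)^{1/2}\phi_m$ in $L^2(\mu_m)$ for each $m$, and
$$
\limsup_{n\to\infty}\sE(u\circ T)\leq\sum_m\sigma_m\int|\nabla\phi_m|^2\rho_m\,d\mu_m.
$$
\end{Lem}
\begin{proof}
The function $U^m(x)=\ep^{-m/2}\phi_m(x_{T(x)})$ vanishes within distance $3\ep$ of $M_{<m}$. We have
$$
\bar u\circ T=(1+o(1))\sum_m\left(\int K(\cdot,y)\,d\mu(y)\right)^{1/2}U^m,\qquad\int K(\cdot,y)\,d\mu_j(y)\leq C\ep^j.
$$
So the $m$-th term is bounded, vanishes on $M_{<m}$, and tends to $0$ outside $M_m$.
By (\ref{Kblow}), it tends to $(\ts_m\rho_m)^{1/2}\phi_m$ at $\mu_m$-a.e.\ point.
Dominated convergence gives the first assertion.

Similarly, $\sE_{ij}(U^m)=0$ if $\min\{i,j\}<m$, and $\sE_{ij}(U^m)\leq C\ep^{\max\{i,j\}-m}$ otherwise.
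Each $\sE_{ij}^{1/2}$ is a seminorm, so $\sE(u\circ T)=\sum_m\sE_{mm}(U^m)+o(1)$.
Uniformly for $|x-y|\leq2\ep$,
$$
\phi_m(x_{T(y)})-\phi_m(x_{T(x)})=\nabla\phi_m(x)\cdot(y-x)+o(\ep).
$$
By (\ref{Kblow}) and dominated convergence, $\sE_{mm}(U^m)\to\sigma_m\int|\pi_x\nabla\phi_m(x)|^2\rho_m(x)\,d\mu_m(x)$, where $\pi_x$ is the orthogonal projection onto $T_x$.
\end{proof}

\subsection{From Discrete to Continuous}
\begin{Prop}\label{DtC}
Suppose that $\sM(U_n)+\sE(U_n)$ is bounded along a sequence of indices $n\to\infty$.
Then there are $f_m\in L^2(\mu_m)$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $\ep^{m/2}U_n\to f_m$ in $L^2(A,\mu_m)$ for every compact $A\subset M_m\setminus\Sigma_m$,
\item[(ii)] $\sM(U_n)\to\sum_m\ts_m\int f_m^2\rho_m\,d\mu_m$,
\item[(iii)] $\sum_m\sigma_m\E_m(f_m)\leq\limsup\sE(U_n)$.
\end{itemize}
\end{Prop}
\begin{proof}
We drop the index $n$, and may assume that each $\sE_{mm}(U)$ has a limit $e_m$.

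\emph{Step 1. Interpolation.}
We use the interpolation kernel of \cite{BIK,TGHS}, and estimate the full gradient in $\R^d$.
Fix $m$ and $\kappa\in(0,1/8)$, and put
$$
\zeta(t)=\frac1\kappa\int_\kappa^{2\kappa}\eta(t+s)\,ds,\quad\psi(t)=\int_t^\infty\zeta(s)s\,ds,\quad\sigma=\int_{\R^m}\zeta(|z|)z_1^2\,dz.
$$
Then $\zeta$ is continuous, $\psi\leq\zeta$, $\psi(1/4)>0$, and $\zeta(|x-y|/\ep)\leq K(x,y)$ for large $n$.
Integration by parts gives $\int_{\R^m}\psi(|z|)\,dz=\sigma$. Moreover, $\sigma\to\sigma_m$ as $\kappa\to0$.

Put $\widetilde U=\ep^{m/2}U$. For a given $x$, write $z=(y-x)/\ep$, $D=\widetilde U(y)-\widetilde U(x)$ and $[h]=\ep^{-m}\int h\,d\mu_m(y)$. The functions $\zeta$ and $\psi$ are evaluated at $|z|$. Define
$$
p=[K],\quad\theta=[\psi],\quad b=\frac{[\zeta z]}{\theta},\quad\Gamma=\frac{[\zeta D^2]}{\ep^2},\quad g=\frac{[\psi\widetilde U(y)]}{\theta}.
$$
Then $\int\widetilde U^2p\,d\mu_m=\sM_{mm}(U)$ and $\int\Gamma\,d\mu_m\leq\sE_{mm}(U)$.
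The function $g$ is $C^1$ near $M_m$. Since $[\zeta z-\psi b]=0$, on $M_m$ we have
$$
g-\widetilde U=\frac{[\psi D]}{\theta},\qquad\nabla g=\frac{[(\zeta z-\psi b)D]}{\ep\theta}.
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{grad}
|g-\widetilde U|^2\leq\frac{\ep^2\Gamma}{\theta},\qquad|\nabla g|^2\leq a^2\Gamma,\qquad a:=\frac{\max_{|e|=1}[\zeta\,(z\cdot e)^2]^{1/2}+|b|\theta^{1/2}}{\theta}.
\end{equation}
By (\ref{blow}) and (\ref{Kblow}), at $\mu_m$-a.e.\ point,
\begin{equation}\label{lims}
p\to\ts_m\rho_m,\qquad\theta\to\sigma\rho_m,\qquad b\to0,\qquad a^2\to(\sigma\rho_m)^{-1}.
\end{equation}

\emph{Step 2. Proof of \textup{(i)}.}
Let $A\subset M_m\setminus\Sigma_m$ be compact. By Lemma \ref{Struct}, we have $p,\theta\geq c_A$ and $a\leq C_A$ on $A$.
Hence $g$ and $\nabla g$ are bounded in $L^2(A,\mu_m)$, and
\begin{equation}\label{gU}
\int_A|g-\widetilde U|^2\,d\mu_m\leq C_A\ep^2.
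\end{equation}
Apply Corollary \ref{Cpt} to $\chi g$ for cutoffs $\chi\in C_c^\infty(\R^d\setminus\Sigma_m)$, and take a diagonal subsequence.
On each such $A$, the functions $g$ and $\widetilde U$ converge in $L^2$ to a function $f_m$, and $\nabla g$ converges weakly to a vector field $w$.
By (\ref{lims}) and the bound on $\sM_{mm}(U)$, we have $f_m\in L^2(\mu_m)$. Doing this for all $m$ gives (i).

If $a$ converges uniformly on $A$, then (\ref{grad}) and weak lower semicontinuity give $\sigma\int_A|w|^2\rho_m\,d\mu_m\leq e_m$. By the Egorov theorem,
\begin{equation}\label{wb}
\sigma\int|w|^2\rho_m\,d\mu_m\leq e_m.
\end{equation}

\emph{Step 3. Proof of \textup{(ii)}.}
Since $p\leq C$, (i) and (\ref{lims}) give $\widetilde U^2p\to\ts_m\rho_mf_m^2$ in $L^1$, locally off $\Sigma_m$.
If $\Sigma_m\neq\emptyset$, Proposition \ref{NoConc} controls its neighborhoods. So the convergence holds in $L^1(\mu_m)$, and this gives the limit of $\sM_{mm}(U)$.

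For $i<m$, we have
$$
\sM_{im}(U)+\sM_{mi}(U)=\ep^2\sE_{im}(U)+2\iint K(x,y)U(x)U(y)\,d\mu_i(x)\,d\mu_m(y).
$$
Let $Y$ be the $3\ep$-neighborhood of $M_i$, and tile $\R^d$ by cubes $Q$ of diameter $\ep/2$.
By (\ref{Kb}) and the Cauchy--Schwarz inequality, the absolute value of the last integral is at most
\begin{multline*}
C\left(\sum_Q\mu_i(Q)\int_QU^2\,d\mu_i\right)^{1/2}\left(\sum_Q\mu_m(Q)\int_{Q\cap Y}U^2\,d\mu_m\right)^{1/2}\\
\leq C\,\sM_{ii}(U)^{1/2}\left(\int_Y\widetilde U^2p\,d\mu_m\right)^{1/2}.
\end{multline*}
This tends to $0$, because $\mu_m(Y)\to\mu_m(M_i)=0$ and $\widetilde U^2p$ converges in $L^1(\mu_m)$. Thus (ii) holds.

\emph{Step 4. Proof of \textup{(iii)}.}
We show that $(f_m,w)\in\G:=\G(\mu_m,M_{<m})$.
Put $S=\Sigma_m\cup\Sigma_{m-1}\cup M_{<m-1}$, where sets with an index outside $I$ are empty.
Lemma \ref{Struct} gives $\mu_m(S_r)\leq Cr^2$.
By Lemma \ref{Remove}, it suffices to show that the weak limit of $(\chi g,\nabla(\chi g))$ lies in $\G$ for each $\chi\in C_c^\infty(\R^d\setminus S)$.
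This is clear if $m-1\notin I$.

Otherwise, let $A$ be a compact neighborhood of $\supp\chi$ disjoint from $S$, and put
$$
A_\ep=\{y\in M_m\cap\supp\chi:\dist(y,M_{m-1})\leq\ep/4\}.
$$
For $y\in A_\ep$, Lemma \ref{Struct} (ii) gives $\int K(x,y)\,d\mu_{m-1}(x)\geq c\ep^{m-1}$.
Integrate $U(y)^2\leq2(U(x)-U(y))^2+2U(x)^2$ against $K\,d\mu_{m-1}(x)\,d\mu_m(y)$ over $y\in A_\ep$. Using (i) for $m-1$, we get
$$
c\ep^{m-1}\int_{A_\ep}U^2\,d\mu_m\leq2\ep^2\sE(U)+C\ep^m\int_AU^2\,d\mu_{m-1}\leq C\ep.
$$
Hence $\int_{A_\ep}\widetilde U^2\,d\mu_m\leq C\ep^2$. By (\ref{gU}), also $\int_{A_\ep}g^2\,d\mu_m\leq C\ep^2$.

Take a smooth function $0\leq\chi_\ep\leq1$ that vanishes near $M_{m-1}$, equals $1$ at distance at least $\ep/4$ from it, and has $|\nabla\chi_\ep|\leq C/\ep$.
The pairs $(\chi_\ep\chi g,\nabla(\chi_\ep\chi g))$ belong to $\G$, and they are bounded by the last estimate.
On $M_m$ they differ from $(\chi g,\nabla(\chi g))$ only in $A_\ep$, and $\mu_m(A_\ep)\to0$.
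So the two sequences have the same weak limit, which therefore lies in $\G$.

Since $\G=\G(\rho_m\mu_m,M_{<m})$, inequality (\ref{wb}) gives $\sigma\E_m(f_m)\leq e_m$.
By (i), $f_m$ does not depend on $\kappa$. Letting $\kappa\to0$ and summing over $m$, we obtain (iii).
\end{proof}

\subsection{Main Results: the Case of the $\ep$-Neighborhood Graph}
\begin{proof}[Proof of Theorem \ref{Main1}]
We verify the two conditions of Lemma \ref{Crit}.
For each $f\in L^2(\mu)$, almost surely $f|_\X\circ T\to f$ in $L^2(\mu)$.
This is clear for continuous $f$. It follows in general by approximation, (\ref{forms}) and the strong law of large numbers.

For (i), take $\mathcal C=\bigoplus_mC_c^\infty(\R^d\setminus M_{<m})$ and
$$
J\phi=\big((\ts_m\rho_m)^{1/2}\phi_m\big)_m,\qquad\partial\phi=\big(\sigma_m^{1/2}\nabla\phi_m\big)_m\in\bigoplus_mL^2(\rho_m\mu_m;\R^d).
$$
These data define the form of $\Delta^N$. Put $J_n\phi=\bar u$, with $u$ as in Lemma \ref{CtD}.
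That lemma and (\ref{forms}) give condition (a).

For (b), suppose that $\lambda_k(H_n)\to\lambda<\infty$ along a subsequence.
Let $\bar u^0,\ldots,\bar u^k$ be the first orthonormal eigenvectors of $H_n$.
By (\ref{forms}), Proposition \ref{DtC} applies to each $u^j\circ T$, and gives limits $(f^j_m)_m$ along a common subsequence.
Put $F^j=((\ts_m\rho_m)^{1/2}f_m^j)_m\in L^2(\mu)$.
For a unit vector $(c_j)$, apply the proposition to $\sum_jc_ju^j\circ T$.
Its limit is $\sum_jc_jf^j_m$ by part (i).
Parts (ii) and (iii) show that $\sum_jc_jF^j$ has norm $1$, and that the form of $\Delta^N$ is at most $\lambda$ on it.
Hence $\lambda_k(\Delta^N)\leq\lambda$, which is (b). The resolvent is compact by Corollary \ref{Cpt}.

For (ii), take $\mathcal C=C_c^\infty(\R^d)$, $J\phi=\phi$, $\partial\phi=\nabla\phi\in L^2(\rho_m\mu;\R^d)$ and $J_n\phi=\phi|_\X$.
By (\ref{forms}), the quadratic form of the matrix in (ii) is $(1+o(1))\sigma_m^{-1}\sE(\ep^{-m/2}u\circ T)$, and $\sM(\ep^{-m/2}u\circ T)\leq C\|u\|^2$.
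So (a) follows from Lemma \ref{CtD}.
Since $\Sigma_m=\emptyset$, Proposition \ref{DtC} (i) gives convergence of $u\circ T$ in $L^2(\mu)$, and (b) follows as before.
\end{proof}

\subsection{Main Results: the Case of General Measures}
Now $\mu$ is arbitrary, and $\delta$ is as in Theorem \ref{Main3}.
Let $\mathcal A$ be the set of functions $G_t*F$ with $t>3\ep/4$ and $F$ bounded and Borel.
These functions are bounded, they extend to entire functions, and $\mathcal A$ is stable under differentiation.
For $f\in\mathcal A$, or for a tensor with components in $\mathcal A$, put
$$
N_sf=\sum_{j=0}^\infty\frac{s^j}{j!}|\nabla^jf|^2\in[0,\infty],
$$
where $|\cdot|$ is the Hilbert--Schmidt norm.
\begin{Lem}\label{Herm}
For bounded Borel $F$, $f\in\mathcal A$, $t>3\ep/4$ and $r,s>0$, we have:
\begin{itemize}
\item[(i)] $N_{t^2}(G_t*F)=G_t*F^2$.
\item[(ii)] $N_{s/2}(\nabla f)\leq(N_sf-f^2)/s\leq N_s(\nabla f)$.
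\item[(iii)] $\sum_j\frac{s^j}{j!}N_r(\nabla^jf)=N_{s+r}f$ and $N_sf(y)\leq e^{|x-y|^2/r}N_{s+r}f(x)$.
\end{itemize}
\end{Lem}
\begin{proof}
Part (i) is the classical Parseval identity for the Hermite expansion of $\xi\mapsto F(x+t\xi)$. Its normalized coefficients are $t^{|a|}\partial^a(G_t*F)(x)/\sqrt{a!}$, for multi-indices $a$.
Part (ii) follows from $j!\leq(j+1)!\leq2^jj!$.
The identity in (iii) is the binomial theorem.
The Taylor series and the Cauchy--Schwarz inequality give $f(y)^2\leq e^{|x-y|^2/r}N_rf(x)$.
Applying this to all derivatives of $f$ and using the identity, we get the inequality in (iii).
\end{proof}
Put $\beta=\tau/(n|B_\ep|)$. The following lemma replaces the doubling condition.
\begin{Lem}\label{Samp}
If $\delta$ is smaller than an absolute constant, then with probability at least $1-n^{-\gamma}$,
$$
\left|\int f^2\,d(\widehat\mu-\mu)\right|\leq C\delta\int N_{\ep^2/2}f\,(d\nu+\beta\,dx)
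$$
for all $f\in\mathcal A$, and for both $\nu=\mu$ and $\nu=\widehat\mu$.
\end{Lem}
\begin{proof}
Take an $\ep$-partition and put $s=\ep^2/4$. In the Hilbert space $\bigoplus_{j\geq0}(\R^d)^{\otimes j}$, define
$$
\Xi_a(x)=\left(\frac{(x-c_a)^{\otimes j}}{\sqrt{j!\,s^j}}\right)_j,\qquad f_a=\left(\sqrt{\frac{s^j}{j!}}\,\nabla^jf(c_a)\right)_j.
$$
Then $f(x)=f_a\cdot\Xi_a(x)$ and $|f_a|^2=N_sf(c_a)$. On $V_a$, we have $|\Xi_a|^2\leq e^{16}$.
Apply Lemma \ref{Cells} to $\Phi_a=e^{-16}\Xi_a\otimes\Xi_a$. On the resulting event, for all $a$ and $f$,
$$
\left|\int_{V_a}f^2\,d(\widehat\mu-\mu)\right|\leq C\delta\left(\mu(V_a)+\frac\tau n\right)N_sf(c_a).
$$
Taking $f=1$ shows that $\mu(V_a)+\tau/n\leq2(\widehat\mu(V_a)+\tau/n)$.
By Lemma \ref{Herm} (iii), $N_sf(c_a)\leq e^{16}N_{2s}f$ on $B(c_a,2\ep)$. Hence the right-hand side is at most
$$
C\delta\left(\int_{V_a}N_{2s}f\,d\nu+\beta\int_{B(c_a,\ep)}N_{2s}f\,dx\right).
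$$
The balls $B(c_a,\ep)$ are disjoint, so summing over $a$ proves the lemma.
\end{proof}
Put $q=\beta+G_\ep*\widehat\mu$. For $u\in\R^n$, define
$$
F_u=\frac1{nq}\sum_iu_iG_\ep(\cdot-x_i),\qquad\Lambda u=G_\ep*F_u.
$$
Since $|F_u|\leq\max_i|u_i|$, we have $\Lambda u\in\mathcal A$.
The definition of $\Pa$ and Lemma \ref{Herm} (i) give
\begin{equation}\label{Pu}
(\Lambda u)|_\X=\Pa u,\qquad\langle u,\Pa u\rangle=\int F_u^2q\,dz=\int N_{\ep^2}(\Lambda u)\,(d\widehat\mu+\beta\,dx).
\end{equation}
For bounded $F\in L^2(\R^d)$, expanding the squares gives
\begin{equation}\label{var}
\ep^2\langle u,\La^Gu\rangle+\int(F-F_u)^2q\,dz=\frac1n\sum_i\int(u_i-F(z))^2G_\ep(z-x_i)\,dz+\beta\int F^2\,dz.
\end{equation}
The matrix $\Pa$ is non-negative by (\ref{Pu}). Its entries are positive and its row sums are at most $1$. So $0\leq\Pa\leq\mathrm{Id}$.
\begin{proof}[Proof of Theorem \ref{Main3}]
We work on the event of Lemma \ref{Samp}.

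(i) Let $u\in\R^n$ and $f=\Lambda u$. By Lemma \ref{Herm} (ii) and (\ref{Pu}),
$$
\int N_{\ep^2/2}(\nabla f)\,(d\widehat\mu+\beta\,dx)\leq\ep^{-2}\left(\langle u,\Pa u\rangle-\|\Pa u\|^2\right)=\langle\Pa u,\La^Gu\rangle.
$$
Applying Lemma \ref{Samp} to the partial derivatives of $f$, and to $f$ itself, we get
$$
\int|\nabla f|^2\,d\mu\leq(1+C\delta)\langle\Pa u,\La^Gu\rangle,\qquad\int f^2\,d\mu\geq\|\Pa u\|^2-C\delta\langle u,\Pa u\rangle.
$$
Put $\lambda=\lambda_k(\La^G)$. For $u$ in the span of the first $k+1$ eigenvectors of $\La^G$, it follows that
$$
\E_\mu(f)\leq(1+C\delta)\lambda\langle u,\Pa u\rangle,\qquad\int f^2\,d\mu\geq(1-\ep^2\lambda-C\delta)\langle u,\Pa u\rangle.
$$
If $\ep^2\lambda\geq1-C\delta$, then (i) holds trivially.
Otherwise $\Lambda$ maps this span injectively into $L^2(\mu)$, and the minimax principle gives
$$
(1-\ep^2\lambda-C\delta)\,\lambda_k(\Delta_\mu)\leq(1+C\delta)\lambda.
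$$
Solving for $\lambda$ yields (i).

(ii) Put $\mu'=\mu*G_{2\ep}$, and take $\lambda$ slightly larger than $\lambda_k'$.
There is a $(k+1)$-dimensional space of functions $\phi\in C_c^\infty(\R^d)$ on which $\int|\nabla\phi|^2\,d\mu'\leq\lambda\int\phi^2\,d\mu'$.
For such $\phi$, put $F=G_{\sqrt3\ep}*\phi$, $f=G_\ep*F=G_{2\ep}*\phi$ and $u=f|_\X$.
By (\ref{var}) and Lemma \ref{Herm} (i), (ii),
$$
\langle u,\La^Gu\rangle\leq\ep^{-2}\int(N_{\ep^2}f-f^2)\,d\widehat\mu\leq\int N_{\ep^2}(\nabla f)\,d\widehat\mu.
$$
Lemma \ref{Samp} gives $\int g^2\,d\widehat\mu\leq(1+C\delta)\int N_{\ep^2/2}g\,d\mu$ for every derivative $g$ of $f$. By Lemma \ref{Herm} (iii) and (i),
$$
\langle u,\La^Gu\rangle\leq(1+C\delta)\int N_{4\ep^2}(\nabla f)\,d\mu=(1+C\delta)\int|\nabla\phi|^2\,d\mu'.
$$
Lemma \ref{Herm} (i), (ii) also give $\int\phi^2\,d\mu'-\int f^2\,d\mu\leq4\ep^2\int|\nabla\phi|^2\,d\mu'$. So, by Lemma \ref{Samp},
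$$
\|u\|^2\geq\int f^2\,d\mu-C\delta\int\phi^2\,d\mu'\geq(1-C\delta-4\ep^2\lambda)\int\phi^2\,d\mu'.
$$
We may assume that $1-C\delta-4\ep^2\lambda\geq1/4$. The minimax principle gives (ii) as $\lambda\downarrow\lambda_k'$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Main2}]
We use Lemma \ref{Crit} with $\mathcal C=C_c^\infty(\R^d)$, $J\phi=\phi$, $\partial\phi=\nabla\phi\in L^2(\mu;\R^d)$ and $J_n\phi=\phi|_\X$.
By (\ref{var}) with $F=\phi$ and the Taylor formula,
$$
\langle\phi|_\X,\La^G\phi|_\X\rangle\leq\int|\nabla\phi|^2\,d\widehat\mu+o(1)+\frac{\beta}{\ep^2}\int\phi^2\,dz.
$$
We have $\beta/\ep^2\to0$, so (a) follows from the strong law of large numbers.
Condition (b) follows from Theorem \ref{Main3} (i) with $\gamma=2$ and the Borel--Cantelli lemma.
\end{proof}
\begin{Rem}\label{RemRate}
Testing with functions in $C_c^\infty$ shows that $\limsup_{\ep\to0}\lambda_k'\leq\lambda_k(\Delta_\mu)$ for every $\mu$. Here are two cases with a rate.
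\begin{itemize}
\item[(a)] Let $\mu$ have a smooth positive density on a smooth closed submanifold. Extend the eigenfunctions to functions in $C_c^\infty(\R^d)$ with vanishing normal derivatives. Since $G_t*h=h+O(t^2)$ for $h\in C_c^\infty$, we get $\lambda_k'\leq\lambda_k(\Delta_\mu)+O(\ep^2)$.
\item[(b)] Let $\mu$ be uniform on a convex body. Some $1$-Lipschitz map pushes $\mu*G_{2\ep}$ forward to $\mu$ \cite{KP}, so $\lambda_k'\leq\lambda_k(\Delta_\mu)$. For $\tau=0$, the relative error of $\lambda_k(\La^G)$ is therefore at most $C(\delta+\ep^2\lambda_k(\Delta_\mu))$ whenever $\ep^2\lambda_k(\Delta_\mu)\leq1/8$. The constant does not depend on the dimension or on the shape of the boundary.
\end{itemize}
\end{Rem}

\appendix
\section{A Linear Algebraic Criterion for Spectral Convergence}\label{AppLin}
The trace argument below is in the spirit of \cite[Section 7]{BIK}.
\begin{Lem}\label{Crit}
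Let $\mathcal C$ be a vector space, $J\colon\mathcal C\to L^2(\mu)$ a linear map with dense range, and $\partial$ a linear map from $\mathcal C$ to a Hilbert space.
Let $H$ be the operator of the form
$$
\E(f)=\inf\left\{|w|^2:(f,w)\in\overline{(J,\partial)\mathcal C}\right\}.
$$
Let $H_n$ be as in Definition \ref{DefConv}, and let $J_n\colon\mathcal C\to\R^n$ be linear maps. Suppose that:
\begin{itemize}
\item[(a)] for each $\phi\in\mathcal C$, almost surely $\|J_n\phi-(J\phi)|_\X\|\to0$ and $\limsup\langle J_n\phi,H_nJ_n\phi\rangle\leq|\partial\phi|^2$;
\item[(b)] almost surely, $\liminf\lambda_k(H_n)\geq\lambda_k(H)$ for every $k$.
\end{itemize}
Then $H_n$ converges spectrally to $H$.
\end{Lem}
\begin{proof}
Take orthonormal functions $f_0,\ldots,f_l$ of finite energy, with minimizers $w_0,\ldots,w_l$.
Choose $\phi_{ij}\in\mathcal C$ with $(J\phi_{ij},\partial\phi_{ij})\to(f_i,w_i)$ as $j\to\infty$.
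Almost surely, (a) holds for all rational combinations $\sum_ic_i\phi_{ij}$.
Non-negative quadratic forms that are bounded on a basis are equicontinuous on the unit sphere. So, for each $j$, (a) holds uniformly for $|c|=1$.

Let $j=j(n)\to\infty$ slowly, and apply the Gram--Schmidt process to the vectors $J_n\phi_{ij}$.
By the strong law of large numbers, we obtain orthonormal vectors $y_0,\ldots,y_l\in\R^n$ with $\|y_i-f_i|_\X\|\to0$ and
\begin{equation}\label{rec}
\Big\langle\sum_ic_iy_i,H_n\sum_ic_iy_i\Big\rangle\leq\E\Big(\sum_ic_if_i\Big)+o(1)|c|^2.
\end{equation}
Using countably many choices of the $f_i$, we get $\limsup\lambda_l(H_n)\leq\lambda_l(H)$. With (b), this proves Definition \ref{DefConv} (i).

For (ii), take the $f_i$ to be eigenfunctions, and let $p\in\{k-1,l\}$ with $p\geq0$.
Let $u^s$ be orthonormal eigenvectors of $H_n$, and put $a_s=\sum_{i\leq p}\langle y_i,u^s\rangle^2\in[0,1]$.
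Then $t:=\sum_{s>p}a_s=\sum_{s\leq p}(1-a_s)$, and
$$
t\,\big(\lambda_{p+1}(H_n)-\lambda_p(H_n)\big)\leq\sum_{i\leq p}\langle y_i,H_ny_i\rangle-\sum_{s\leq p}\lambda_s(H_n)\leq o(1)
$$
by (\ref{rec}) and (i). Hence $t\to0$.
The number $2t$ is the squared Hilbert--Schmidt distance between the projections onto the spans of $y_0,\ldots,y_p$ and of $u^0,\ldots,u^p$.
Subtracting the projections for $p=l$ and $p=k-1$ gives (ii).
\end{proof}

\section{Sensitivity of the Unnormalized Laplacian to Cusps}\label{AppCusp}
Let $\mu$ be the uniform probability measure on
$$
M=\{(s,t)\in\R^2:0\leq s\leq1,\ 0\leq t\leq s^4\}.
$$
This set is of type (S). So Theorem \ref{Main1} (i) applies, and $\lambda_k(\Delta_\rho)\to\infty$ as $k\to\infty$ by Corollary \ref{Cpt}.
The following proposition shows that Theorem \ref{Main1} (ii) does not extend to $M$.
\begin{Prop}
If $(\ref{band})$ holds, then almost surely $\lambda_k(\La)/(n\ep^4)\to0$ for every $k$.
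\end{Prop}
\begin{proof}
By Corollary \ref{Trans} and (\ref{band}), the number of sample points with $s\leq\ep$ tends to infinity.
Each of them has $\D_{ii}\leq Cn\mu(\{s\leq4\ep\})\leq Cn\ep^5$.
Since $\La\leq2\D$, every vector supported on these points has Rayleigh quotient at most $Cn\ep^5$.
Hence $\lambda_k(\La)\leq Cn\ep^5$ for large $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} M. Aino, \emph{Convergence of Laplacian eigenmaps and its rate for submanifolds with singularities}, arXiv:2110.08138.
\bibitem{BN} M. Belkin, P. Niyogi, \emph{Laplacian eigenmaps for dimensionality reduction and data representation}, Neural Comput. 15 (2003).
\bibitem{BM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
\bibitem{BBS} G. Bouchitt\'e, G. Buttazzo, P. Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations 5 (1997).
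\bibitem{BS} L. Bungert, D. Slep\v{c}ev, \emph{Convergence of graph Dirichlet energies and graph Laplacians on intersecting manifolds of varying dimensions}, arXiv:2509.24458.
\bibitem{BIK} D. Burago, S. Ivanov, Y. Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014).
\bibitem{CT} J. Calder, N. Garc\'ia Trillos, \emph{Improved spectral convergence rates for graph Laplacians on $\ep$-graphs and $k$-NN graphs}, Appl. Comput. Harmon. Anal. 60 (2022).
\bibitem{CCSW} Y. Chen, S. Chewi, A. Salim, A. Wibisono, \emph{Improved analysis for a proximal algorithm for sampling}, COLT 2022.
\bibitem{CH} R. Coifman, M. Hirn, \emph{Bi-stochastic kernels via asymmetric affinity functions}, Appl. Comput. Harmon. Anal. 35 (2013).
\bibitem{Di} V. Divol, \emph{Spectral stability of empirical metric-measure Laplacians}, arXiv:2608.23150.
\bibitem{TGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein, D. Slep\v{c}ev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator}, Found. Comput. Math. 20 (2020).
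\bibitem{TLV} N. Garc\'ia Trillos, C. Li, R. Venkatraman, \emph{Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds}, arXiv:2506.00171.
\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964).
\bibitem{In} M. Inagaki, \emph{Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.
\bibitem{KP} B. Klartag, E. Putterman, \emph{Spectral monotonicity under Gaussian convolution}, arXiv:2107.09496.
\bibitem{Ku} K. Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent 1}, in Real Algebraic Geometry, Lecture Notes in Math. 1524, Springer, 1992.
\bibitem{LST} Y. T. Lee, R. Shen, K. Tian, \emph{Structured logconcave sampling with a restricted Gaussian oracle}, COLT 2021.
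\bibitem{LPR} D. Lu\v{c}i\'c, E. Pasqualetto, T. Rajala, \emph{Characterisation of upper gradients on the weighted Euclidean space and applications}, Ann. Mat. Pura Appl. 200 (2021).
\bibitem{Par} A. Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem{PV} L. Pillaud-Vivien, F. Bach, T. Leli\`evre, A. Rudi, G. Stoltz, \emph{Statistical estimation of the Poincar\'e constant and application to sampling multimodal distributions}, arXiv:1910.14564.
\bibitem{Pi} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994).
\bibitem{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem{V1} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005).
\bibitem{V2} G. Valette, \emph{$L^\infty$ cohomology is intersection cohomology}, arXiv:0912.0713.
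\bibitem{V3} G. Valette, \emph{On subanalytic geometry}, arXiv:2507.23622.
\bibitem{Zh} V. V. Zhikov, \emph{Connectedness and homogenization. Examples of fractal conductivity}, Sb. Math. 187 (1996).
\end{thebibliography}
\end{document}
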